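\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\dn}{\mathrm{down}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title{A Closed Asymptotic Formula for the Degree of Stiefel Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the degree of the Stiefel manifold $\St(k,n)$ whose relative error tends to zero uniformly in $n$, and we determine the leading term of this error. It follows that the B\'ezout bound is asymptotically sharp exactly when $2k-n\le o(k^{1/5})$. The proof combines interpolation, orthogonal polynomials and a Riemann--Hilbert problem on a rational curve.
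\end{abstract}

\maketitle

\section{Introduction}

A list of $n$ vectors in $\mathbb R^k$ is a \emph{Parseval frame} if the matrix $A$ having them as columns satisfies $AA^T=\mathrm{id}_k$. The complex solutions of these $\binom{k+1}2$ quadratic equations form the \emph{Stiefel manifold} $\St(k,n)$. Its degree is at most the B\'ezout bound $2^{\binom{k+1}2}$.

The degree of the orthogonal group $\mathrm O(n)=\St(n,n)$ was expressed as a determinant in \cite{BBBKR}. Brysiewicz and Gesmundo \cite[Theorem 1.1]{BG} treated all Stiefel manifolds. They proved that the B\'ezout bound is attained for $n\ge 2k-1$, and that for $k\le n\le 2k-1$ the degree is $2^kL_{k,n}$, where $L_{k,n}$ counts certain families of non-intersecting lattice paths. This count is a determinant of size $\lfloor n/2\rfloor$. It does not reveal how large the degree is, nor how quickly it falls below the B\'ezout bound.

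The only related asymptotic results we know concern $n=k$, or equivalently $n=k+1$. There $L_{k,n}$ is, up to factorials, a Hankel determinant attached to the Freud weight $e^{-|x|}$. Work of Kriecherbauer and McLaughlin \cite{KM} then gives its size up to an unknown constant for each parity of $n$. For the product $L_{n,n}L_{n+1,n+1}$, see also \cite{BB}; the constant for this product follows from a theorem of Claeys, Krasovsky and Minakov \cite{CKM}.

In this paper we evaluate the degree, up to a factor $1+o(1)$, in the whole range. For $0<\theta<\pi/2$ define
\begin{gather*}
\alpha=\tfrac2\pi(\theta+\cot\theta),\qquad
\beta=\tfrac2\pi(\theta+\sin\theta\cos\theta),\qquad
\gamma=\tfrac2\pi\theta,\\
\delta=\Big(\tan^2\theta+\frac{\tan\theta}{\theta}\Big)^{-1},\qquad
m=2(1+\delta)\,\theta\tan\theta+\delta-1 .
\end{gather*}
The function $\delta$ decreases from $1$ to $0$. Let $K=2^{7/24}e^{-\zeta'(-1)/2}$, where $\zeta$ is the Riemann zeta function, and for $\ell\ge1$ put
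\[
\kappa_\ell=K\,(2\pi)^{-\ell/2}\,(\ell/2)^{\frac1{24}-\frac{\ell(\ell-1)}4}\,
e^{\frac{3\ell^2}8-\frac\ell4}\prod_{i=1}^\ell\Gamma(i/2).
\]
This factor is $1+O(1/\ell)$.

\begin{theorem}\label{main}
Let $k<n\le 2k-1$, put $d=2k-n$, and let $\theta$ be the solution of $\delta(\theta)=d/n$. As $k\to\infty$, uniformly in $n$,
\[
\deg\St(k,n)=2^{\binom{k+1}2}\,\kappa_{n-k}\,
\frac{\gamma^{(2d+1)^2/16}}{\alpha^{(2n-1)^2/16}\,\beta^{k^2/2}}
\left(\frac{\pi(1+\delta)\alpha^2\beta}{m\gamma^2\sqrt\delta}\right)^{1/24}(1+\varepsilon_{k,n}),
\]
where
\[
\varepsilon_{k,n}=-\frac{(-1)^n}{4\big(\log k+\pi\sqrt{n/d}\,\big)}
+O\left(\frac{\log\log k}{\log^2k}\right).
\]
\end{theorem}

Since $\deg\St(n,n)=2\deg\St(n-1,n)$, this covers every case in which the B\'ezout bound is not attained. The formula is accurate for small parameters too. For $(k,n)=(6,9)$, $(7,10)$ and $(9,10)$, the degrees tabulated in \cite{BG} give $1+\varepsilon_{k,n}\approx1.04$, $0.96$ and $0.96$.

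One consequence is the exact range in which the B\'ezout formula remains true asymptotically.

\begin{corollary}\label{threshold}
Let $k\le n\le2k-1$ and $k\to\infty$. Then $\deg\St(k,n)\sim2^{\binom{k+1}2}$ if and only if $2k-n=o(k^{1/5})$. More precisely, if $(2k-n)/k^{1/5}\to s\in[0,\infty]$, then
\[
2^{-\binom{k+1}2}\deg\St(k,n)\longrightarrow\exp\Big(-\frac{2\sqrt2}{15\pi}\,s^{5/2}\Big).
\]
\end{corollary}

The determinant of \cite{BG} is our starting point. Its analysis uses the steepest descent method of Deift and Zhou \cite{DZ}, with the Airy model of \cite{DKMVZ}. The underlying boundary value problem is that of multiple orthogonal polynomials \cite{VGK}; see \cite{KuM} for a related system of weights. We work on the spectral curve itself, which keeps the estimates uniform when the curve degenerates at the two ends of the range.

\section{Preliminaries}

\subsection{Notation and the determinantal formula}
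Throughout, $k\le n\le2k-1$, $d=2k-n$ and $\ell=n-k$. The constants in $O$, $\lesssim$ and $\asymp$, and the positive constants $c,C$, are absolute. Consider the sets of nonnegative integers
\[
\mathcal A=\{0,1,\dots,k-1\}\setminus\{d-1,d-3,\dots\},\qquad
\mathcal B=\{n-2,n-4,\dots\}.
\]
Both have $r=\lfloor n/2\rfloor$ elements. By \cite{BG}, and \cite{BBBKR} for $n=k$,
\begin{equation}\label{BG}
\deg\St(k,n)=2^kL_{k,n},\qquad
L_{k,n}=\det\left[\binom{a+b}{a}\right]_{a\in\mathcal A,\,b\in\mathcal B}.
\end{equation}
We write $F_{k,n}=2^{-\binom k2}L_{k,n}$ for the quotient of the degree by the B\'ezout bound.

\subsection{Results from analysis}
We use three known facts.

\emph{Freud polynomials.} Let $p_j$ be the orthonormal polynomials for $e^{-|x|}dx$ on $\mathbb R$, so that $xp_j=a_{j+1}p_{j+1}+a_jp_{j-1}$. The asymptotics of their leading coefficients \cite[Theorem 1.5]{KM} give
\begin{equation}\label{freud}
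a_j=\tfrac\pi2\,j+O(1).
\end{equation}

\emph{David's theorem} \cite{Dav}. Suppose that a connected curve has length at most $Mt$ in every disc of radius $t$. Then its Cauchy singular integral operator is bounded on $L^2$, with norm bounded in terms of $M$. In particular, the norm is uniformly bounded for contours contained in real algebraic curves of bounded degree. Indeed, such a curve becomes connected after adding boundedly many lines, and Crofton's formula bounds $M$.

\emph{The Barnes function} \cite[\S5.17]{DLMF}. We have
\[
\log\mathrm G(z+1)=\big(\tfrac{z^2}2-\tfrac1{12}\big)\log z-\tfrac34z^2+\tfrac z2\log2\pi+\zeta'(-1)+O(1/z)
\]
and $\mathrm G(\frac12)=2^{1/24}\pi^{-1/4}e^{3\zeta'(-1)/2}$. Since $\prod_{i\le\ell}\Gamma(i/2)=\mathrm G(\frac\ell2+1)\mathrm G(\frac{\ell+1}2)/\mathrm G(\frac12)$, this shows that $\kappa_\ell=1+O(1/\ell)$.

\subsection{The parameter $\theta$}
Put $q=\cot\theta$ and $P=1+\theta\tan\theta$, so that $m=2(1+\delta)P-3-\delta$ and $q^2-\delta=q^2/P$. Define
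\begin{align*}
\Phi_0(k,n;\theta)&=\tfrac{(2d+1)^2}{16}\log\gamma-\tfrac{(2n-1)^2}{16}\log\alpha-\tfrac{k^2}2\log\beta,\\
\Phi_1(\theta)&=\frac1{24}\log\frac{\pi(1+\delta)\alpha^2\beta}{m\gamma^2\sqrt\delta}.
\end{align*}
Both tend to $0$ as $\theta\to\pi/2$. With $\partial=\theta\,d/d\theta$, differentiation gives
\[
\partial\log\alpha=-\delta,\quad\partial\log\beta=\frac{2\delta}{1+\delta},\quad
\partial\log\delta=-m,\quad\partial P=(1+\delta)P(P-1),
\]
and hence $2\,\partial\log m=\frac{(1-\delta)m+4}{1+\delta}+\frac{(3+\delta)(1-\delta)}m$. Using $n+d=2k$, we get
\begin{equation}\label{dPhi}
\partial\Phi_0=\frac{\big((2n-1)\delta-2d-1\big)^2}{16(1+\delta)},\qquad
48\,\partial\Phi_1=-4\delta-\frac8{1+\delta}-\frac{(3+\delta)(1-\delta)}m .
\end{equation}
The functions $(1-\delta)/\theta^2$, $\delta/\cos^2\theta$ and $m\cos\theta/\theta^2$ extend to positive smooth functions on $[0,\pi/2]$.

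From now on $\theta$ solves $\delta(\theta)=d/n$, and we write
\[
\Phi(k,n)=\Phi_0(k,n;\theta)+\Phi_1(\theta),\qquad\Lambda=\sqrt{n/d},\qquad\rho=\log k+\pi\Lambda .
\]
Then
\begin{equation}\label{orders}
\begin{gathered}
\theta\asymp\alpha^{-1}\asymp\sqrt{\ell/k},\qquad\cos\theta\asymp\Lambda^{-1},\qquad q\asymp\sqrt{d/\ell},\\
m\asymp\Lambda\ell/k,\qquad P\asymp\Lambda,\qquad P=\tfrac\pi2\Lambda+O(1).
\end{gathered}
\end{equation}
We also set $N=\ell(\ell-1)/4$ and $\Gamma_\ell=\pi^{-\ell/2}\prod_{i=1}^\ell\Gamma(i/2)$.

\begin{lemma}\label{smalltheta}
If $1\le\ell\le2n^{1/6}$, then
\[
2^{\binom k2}\kappa_\ell\,e^{\Phi(k,n)}
=K\,n^{1/24}\,2^{-n/2}\Big(\frac\pi2\Big)^{\binom n2}\,\Gamma_\ell\Big(\frac{12}{\pi^2n}\Big)^{N}\big(1+O(n^{-1/2})\big).
\]
\end{lemma}

\begin{proof}
As $t\to0$, the quantities $\alpha(t)$, $\beta(t)$, $1-\delta(t)$ and $m(t)$ equal $\frac2{\pi t}$, $\frac{4t}\pi$, $\frac43t^2$ and $\frac83t^2$, up to factors $1+O(t^2)$. Thus $\theta^2=\frac{3\ell}{2n}(1+O(\ell/n))$ and $\Phi_1=\frac1{24}\log(3\theta^{-5})+O(\ell/n)$. For $t\le\theta$, formula \eqref{dPhi} gives $\partial\Phi_0(k,n;t)=\frac18(2\ell-1-2\ell t^2/\theta^2)^2+O(\ell^2t^2)$. Integrating, and reading off the constant at $t=0$, we find
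\[
\tbinom k2\log2+\Phi_0=\Big(\tbinom n2-\tbinom\ell2\Big)\log\tfrac\pi2-\tfrac k2\log2
+\tfrac{(2\ell-1)^2}8\log\theta-\tfrac{3\ell^2}8+\tfrac\ell4+O(\ell^3/n).
\]
Now substitute the value of $\theta$ and the definition of $\kappa_\ell$.
\end{proof}

\subsection{Outline of the proof}
When $d\le k^{1/6}$, Section \ref{sec:bezout} shows that $F_{k,n}$ is close to $1$. When $\ell\le2n^{1/6}$, Section \ref{sec:orth} compares $L_{k,n}$ with $L_{n,n}$. In between, Section \ref{sec:middle} computes the ratio $F_{k+1,n+2}/F_{k,n}$ with a summable error. The step $(k,n)\mapsto(k+1,n+2)$ preserves $d$, so repeating it leads to the first range. Section \ref{sec:concl} combines these results.

\section{Degree of $\St(k,n)$ for $n$ close to $2k$}\label{sec:bezout}

We replace \eqref{BG} by a determinant of size $\lceil d/2\rceil$. Let $\lambda_0,\dots,\lambda_{k-1}$ be the Lagrange interpolation polynomials for the nodes $0,\dots,k-1$.

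\begin{theorem}\label{bezout}
We have
\[
F_{k,n}=\left|\det\Big[\sum_{p\ge0}(-1)^p\binom{d-1-2j}{p}\lambda_i\big(j+\tfrac p2\big)\Big]_{0\le i,j<d/2}\right| .
\]
If $d\le k^{1/6}$, then $F_{k,n}=1+O(k^{-1/12})$.
\end{theorem}

\begin{proof}
For a Laurent polynomial $f(z)$, let $J(f)\in\mathbb C^k$ list the first $k$ coefficients of its expansion in powers of $1-z$. Thus $J(z^s)_a=(-1)^a\binom sa$. Put $e_i=d-1-2i$ for $0\le i<k$. By Vandermonde's formula, the vectors $J(z^{e_i})$ have determinant $\pm2^{\binom k2}$.

The negative $e_i$ are the numbers $-b-1$ with $b\in\mathcal B$, and $J(z^{-b-1})_a=\binom{a+b}a$. The nonnegative $e_i$ are the indices missing from $\mathcal A$. Hence, if we replace $J(z^{e_j})$ by the unit vector $J((1-z)^{e_j})$ whenever $e_j\ge0$, the determinant becomes $\pm L_{k,n}$. Since $J(z^s)$ is polynomial in $s$ of degree less than $k$,
\[
J(z^{e_j-p})=\sum_i\lambda_i(j+p/2)\,J(z^{e_i}).
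\]
Expanding $(1-z)^{e_j}$ proves the formula.

Let $g(t)=\Gamma(t+1)\Gamma(k-t)$. The reflection formula gives $\lambda_i(t)=\frac{\sin\pi(t-i)}{\pi(t-i)}\frac{g(t)}{g(i)}$, and $g(t+\frac12)\le C\sqrt{d/k}\,g(t)$ for $0\le t\le d/2$. Multiply the $(i,j)$ entry by $g(i)/g(j)$, which does not change the determinant. The terms with $p=0$ form the identity matrix, and the $p$-th term of each entry is at most $(Cd^{3/2}k^{-1/2})^p$ in absolute value. The expansion in principal minors gives $F_{k,n}=1+O(d^{5/2}k^{-1/2})$ for $d\le k^{1/6}$.
\end{proof}

\section{Degree of $\St(k,n)$ for $n$ close to $k$}\label{sec:orth}

\begin{theorem}\label{orth}
If $\ell\le2n^{1/6}$, then
$L_{k,n}=L_{n,n}\,\Gamma_\ell\,\big(\frac{12}{\pi^2n}\big)^N\big(1+O(n^{-1/6})\big)$.
\end{theorem}

\begin{proof}
If $\ell\le1$, then $\mathcal A=\mathcal B$ and the statement is clear. Assume $j=\lfloor\ell/2\rfloor\ge1$. Let $\mathbb E$ denote expectation for the probability density on $(0,\infty)^r$ proportional to $\det[x_i^b]_{b\in\mathcal B}^2\,e^{-\sum x_i}$. Since $(a+b)!=\int_0^\infty x^{a+b}e^{-x}dx$, Andr\'eief's identity gives
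\[
\frac{L_{k,n}}{L_{n,n}}=\frac{\prod_{\mathcal B}b!}{\prod_{\mathcal A}a!}\;\mathbb E\,\Xi,\qquad
\Xi=\frac{\det[x_i^a]_{a\in\mathcal A}}{\det[x_i^b]_{b\in\mathcal B}}>0 .
\]
The set $\mathcal A$ is obtained from $\mathcal B$ by replacing the $j$ largest elements with $d+1,d+3,\dots,d+2j-1$. So the quotient of factorials is $n^{2N}(1+O(\ell^3/n))$.

Put $y_i=x_i^2$ and $\nu=r-\ell+\frac12$, and let $D$ be the divided difference at $y_1,\dots,y_r$. The functionals $f\mapsto D(y^pf)$, $0\le p<j$, vanish on $1,\dots,y^{r-j-1}$ and are unitriangular on $y^{r-1},\dots,y^{r-j}$. Hence $\Xi=|\det[D(y^{\nu+p+p'})]_{0\le p,p'<j}|$. For a half-integer $0<s<r-1$, collapsing the contour integral for $D$ onto the negative axis gives
\[
D(y^s)=\pm\frac1\pi\int_0^\infty\frac{t^{r-2-s}\,dt}{\prod_i(1+ty_i)},
\]
with a sign that alternates with $s$. By Andr\'eief's identity again,
\begin{equation}\label{Xi}
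\Xi=\int_{(0,\infty)^j}\prod_i\varphi_t(x_i)\,d\tau(t),\qquad\varphi_t(x)=\prod_{p=1}^j\frac1{1+t_px^2},
\end{equation}
where $d\tau=\frac1{j!\,\pi^j}\prod_{p<p'}(t_p-t_{p'})^2\prod_pt_p^{\ell-2j-1/2}dt_p$. By homogeneity and the Laguerre case of Selberg's integral, the image of $\tau$ under $T=\sum t_p$ is $\Gamma_\ell\,T^{N-1}dT/\Gamma(N)$.

The expectation $\mathbb E\prod_i\varphi_t(x_i)$ is the determinant of the positive definite matrix with entries $\int_{\mathbb R}\varphi_t\,p_bp_{b'}e^{-|x|}dx$, for $b,b'\in\mathcal B$. Put $w=\sum_{\mathcal B}p_b^2e^{-|x|}$ and $M_s=\int x^sw\,dx$. Since $e^{-Tx^2}\le\varphi_t\le(1+Tx^2)^{-1}$, Jensen's inequality and the arithmetic--geometric mean inequality for the eigenvalues give
\[
e^{-TM_2}\le\mathbb E\prod_i\varphi_t(x_i)\le U(T):=\Big(\frac1r\int\frac{w\,dx}{1+Tx^2}\Big)^r\le e^{-TM_2+T^2M_4}.
\]
By \eqref{freud}, $M_2=\frac{\pi^2n^3}{12}(1+O(1/n))$ and $M_4=O(n^5)$. The lower bound yields $\mathbb E\,\Xi\ge\Gamma_\ell M_2^{-N}$.

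For $T\le n^{-5/2}$ we have $U(T)\le e^{-TM_2(1-Cn^{-1/2})}$, so this range contributes at most $\Gamma_\ell M_2^{-N}(1+O(Nn^{-1/2}))$ to $\mathbb E\,\Xi$. For larger $T$, monotonicity gives $U(T)\le e^{-c\sqrt n}$. Moreover, on $(0,\infty)$ the function $2w$ is at most $e^{-x}$ times the sum of the squares of the first $n$ Laguerre polynomials, hence at most $n$. Thus $U(T)\le(5/\sqrt T)^r$, and we use this for $T\ge100$. The range $T\ge n^{-5/2}$ therefore contributes at most $\Gamma_\ell M_2^{-N}e^{-c\sqrt n+O(N\log n)}$. Since $N\le n^{1/3}$, the theorem follows.
\end{proof}

\section{Degree of $\St(k,n)$ in the intermediate range}\label{sec:middle}

In this section $k$ is large and $\mu:=\min(d,\ell)\ge k^{1/6}$. Put
\[
R=\frac{3\delta^2-10\delta-5}{1+\delta}-\frac{(3+\delta)(1-\delta)}m,\qquad
\epsilon=\frac1{\ell^{3/2}}+\frac1{dk}+\frac{\Lambda\log\rho}{k\rho^3}.
\]

\begin{theorem}\label{ratio}
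Under these assumptions,
\[
\log\frac{F_{k+1,n+2}}{F_{k,n}}=-\big(n+\tfrac12\big)\log\alpha-\big(k+\tfrac12\big)\log\beta
+\frac R{24nm}+\frac{(-1)^nP}{2n\rho^2}+O(\epsilon).
\]
\end{theorem}

\subsection{A rational curve}
Define the odd functions
\[
x(v)=\frac n\alpha\,\frac{1+q^2v^2}{v(1-v^2)},\qquad
z(v)=\frac2\pi\Big(\theta v-\arctan\frac1{qv}\Big).
\]
The function $z$ is analytic off $[-i/q,i/q]$. The function $z+\sgn\re v$ continues across the interior of this segment and vanishes at $0$. We have $z(1)=0$, $z'(1)=\beta$, and
\begin{equation}\label{zprime}
z'=\alpha\,\frac{1+\delta v^2}{1+q^2v^2},\qquad
\im z=\frac1\pi\Big(2\theta\im v+\log\Big|\frac{qv+i}{qv-i}\Big|\Big).
\end{equation}
In particular, $\im z$ has the sign of $\im v$. The choice $\delta=d/n$ gives $xz'=\frac{n+dv^2}{v(1-v^2)}$. Therefore
\[
G(v)=xz-n\log v+k\log(1-v^2)\qquad\text{satisfies}\qquad dG=z\,dx .
\]

The critical points of $x$ are the roots $\pm v_*$, $\pm iw_*$ of $q^2v^4+(3+q^2)v^2-1$. Here $0<v_*<1/\sqrt3$ and $w_*=1/(qv_*)>1$. Write $x(v_*)=x_*$ and $x(iw_*)=is_*$, and put $H=\pi n\cos^2\theta/(2P)$. By \eqref{orders},
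\[
v_*\asymp\sqrt{\ell/k},\quad w_*\asymp\Lambda,\quad x_*\asymp k,\quad s_*\asymp d^{3/2}\ell^{-1/2},\quad
H\asymp d/\Lambda\lesssim\min(x_*,s_*).
\]

The map $x$ has three inverse branches. In the first quadrant we label them by their behaviour at infinity:
\[
v_1\sim\frac n{\alpha x},\qquad v_2-1\sim-\frac k{\beta x},\qquad v_3+1\sim-\frac k{\beta x}.
\]
As $x$ preserves both axes, these branches stay in the fourth, first and second quadrant, respectively. We extend them to the other quadrants as odd functions commuting with conjugation. The graphs of $x$ along the two axes show that $v_1,v_2$ are exchanged across $\Delta_1=[-x_*,x_*]$, that $v_2,v_3$ are exchanged across $\Delta_2=\{is:|s|\ge s_*\}$, and that there are no other discontinuities. On $\Delta_1$ we have $v_2=\bar v_1$, and on $\Delta_2$ we have $v_3=-\bar v_2$.

\subsection{Contours and phase estimates}
Fix a small absolute constant $\eta>0$. By \emph{the discs} we mean those of radius $\eta x_*$ around $\pm x_*$ and of radius $\eta s_*$ around $\pm is_*$. Let
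\[
S=\{x:|\re x|<x_*,\ |\im x|<|\re x|+\eta H\}.
\]
Let $D$ be the interior of the centred ellipse with vertical semi-axis $s_*$ and horizontal semi-axis $s_*$ or $2s_*$, chosen so that $\partial D$ misses the discs around $\pm x_*$. The closure of $S$ misses the other two discs. In the first quadrant put
\[
\phi_1=G(v_2)-G(v_1),\qquad\phi_2=G(v_2)-G(v_3),
\]
with the logarithms chosen so that $\phi_1(x_*)=\phi_2(is_*)=0$. Then $\re\phi_j=0$ on $\Delta_j$.

\begin{lemma}\label{phases}
The following hold in the closed first quadrant.
\begin{enumerate}
\item For $x=is$ with $0<s\le\eta H$ and $j=1,2$, both $q|v_j|$ and $2qH|v_j'|$ equal $1+O(s/H)$. Moreover, $-\re\phi_1\gtrsim\min(s\rho,k^{1/3})$ and
\[
-\re\phi_1=\frac{2s}\pi\Big(\rho+O\big(\log\rho+|\log s|+\Lambda s/H\big)\Big).
\]
\item Let $(j,x_0)$ be $(1,x_*)$ or $(2,is_*)$. In the disc around $x_0$ we have $\phi_j'=A_j(x-x_0)^{1/2}(1+O(\sqrt\eta))$, where $|A_1|x_*^{3/2}\asymp k$ and $|A_2|s_*^{3/2}\asymp\mu$.
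\item Outside the discs, $\phi_1\gtrsim x$ on $(x_*,\infty)$, $-\re\phi_1\gtrsim\mu$ on $\partial S$, $\re\phi_2\gtrsim\mu$ on $\partial D$, and $-\phi_2\gtrsim\mu$ on $(0,is_*)$. Also $\re\phi_1\le0$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $x(iu/q)=iH\frac{(u^2-1)(1+q^2)}{u(u^2+q^2)}$. Hence $v_1=-iu_1/q$ and $v_2=iu_2/q$ with $u_{1,2}=1\mp\frac s{2H}+O(s^2/H^2)$, uniformly in $q$. This gives the first assertion. By \eqref{zprime},
\[
\pi|\im z(v_j)|=2u_j\theta\tan\theta+\log\Big|\frac{u_j+1}{u_j-1}\Big|=\pi\Lambda u_j+\log\frac Hs+O(1),
\]
and this quantity is $\gtrsim\Lambda+\log(H/s)$. For $0\le t\le x_*$,
\begin{equation}\label{vertical}
-\re\phi_1(t+is)=\int_0^s\big(|\im z(v_1)|+|\im z(v_2)|\big)(t+is')\,ds'.
\end{equation}
The expansion follows because $\log H=\log k+O(\log\rho)$. The lower bound is clear if $\Lambda\ge\log k$ or $s\ge k^{1/3}$. Otherwise it follows from $\log(H/s)\gtrsim\log k$.

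(2) The function $t\mapsto x(v_*t)$ is proportional to $\frac1t+\frac{(a+b)t}{1-bt^2}$, with $a=q^2v_*^2<1$ and $b=v_*^2<\frac13$. These functions form a relatively compact family near $t=1$, where their second derivative is at least $2$. The function $x(iw_*/t)$ is proportional to the reciprocal. So each critical point $e$ is uniformly nondegenerate after rescaling. This proves the form of $\phi_1'=z(v_2)-z(v_1)$, since $z'(v)=z'(v_*)(1+O(|v/v_*-1|))$. It also shows that the leading coefficients satisfy
\[
|A_j|\,|x(e)|^{3/2}\asymp|e\,x(e)z'(e)|=\Big|\frac{n+de^2}{1-e^2}\Big|.
\]
For $e=v_*$ this is $\asymp k$. Evaluating the quartic at $v^2=-1/\delta$ gives $(1+\delta v_*^2)(\delta w_*^2-1)=m/P\asymp\ell/k$. Thus for $e=iw_*$ it is $\asymp d\ell/k\asymp\mu$.

It remains to prove the form of $\phi_2'$. Let $\Theta=x\,(z(v_2)-z(v_3))/\sqrt{x^2+s_*^2}$, where the root is cut along $\Delta_2$ and positive on $\mathbb R$. This function is even, bounded, analytic off $\Delta_1$ and zero at infinity. It is real on $(x_*,\infty)$ and has positive imaginary part on the upper side of $(0,x_*)$, where $v_3$ is real. By Cauchy's formula,
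\begin{equation}\label{stieltjes}
x\phi_2'(x)=\sqrt{x^2+s_*^2}\;\Theta(x),\qquad\Theta(x)=\int_0^{x_*}\frac{d\nu(t)}{t^2-x^2}
\end{equation}
for a positive measure $\nu$. Hence $\Theta(x)=\Theta(is_*)(1+O(\eta))$ in the disc.

(3) On $(x_*,\infty)$ the function $\phi_1$ is convex, because $v_2$ increases and $v_1$ decreases. So the first bound follows from (2).

The function $Y=-\im z(v_1)$ is positive and harmonic in the upper half-plane. At a point $t+is\in\partial S$ outside the discs we have $s\gtrsim t+H$. By \eqref{vertical} and Harnack's inequality, $-\re\phi_1\gtrsim sY(is)\gtrsim HY(i\eta H)\gtrsim H\Lambda\asymp d$. Formula \eqref{vertical} also gives the sign in $S$.

By \eqref{stieltjes}, the bounded harmonic function $\im(x\phi_2')$ has nonnegative boundary values in the first quadrant. By (2) it is $\gtrsim\mu$ at $(i+\eta)s_*$. Harnack's inequality extends this bound to $x/s_*$ in any fixed compact subset of the open quadrant. For $|x|\ge s_*$, the value $\re\phi_2(x)$ is the integral of this function with respect to the angle, along the arc from $x$ to $i|x|$. This proves the bound on $\partial D$.

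Finally, \eqref{stieltjes} shows that $\phi_2(is)$ increases on $0<s<s_*$, so the last bound follows from (2).
\end{proof}

\subsection{A scalar Riemann--Hilbert problem}
Since $L_{k,n}\ne0$, there is a unique polynomial $Q=x^n+\sum_{b\in\mathcal B}c_bx^b$ with $\int_0^\infty Qx^ae^{-x}dx=0$ for all $a\in\mathcal A$. Passing to $(k+1,n+2)$ adjoins $k$ to $\mathcal A$ and $n$ to $\mathcal B$. Hence
\[
I:=\int_0^\infty Qx^ke^{-x}dx=k!\,n!\,L_{k+1,n+2}/L_{k,n}.
\]
Orient both half-lines $\mathbb R_\pm$ to the right and put
\[
C_\pm(x)=\frac1{2\pi i}\int_{\mathbb R_\pm}\Big(\frac tx\Big)^d\frac{Q(t)e^{-|t|}}{t-x}\,dt .
\]
Then $C_-(-x)=(-1)^{n+1}C_+(x)$. As $d,\dots,k-1\in\mathcal A$, we have $C_+\sim-\frac I{2\pi i}x^{-k-1}$ at infinity, uniformly up to the real axis. All moments of $Qe^{-|t|}$ on $\mathbb R$ of order less than $k$ vanish. So $C_++C_-$ is the ordinary Cauchy transform of $Qe^{-|t|}$, which is bounded. The functions $x^dC_\pm$ are bounded near $0$.

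For $\pm\re x>0$ define
\[
f_3=C_\mp,\qquad f_2=C_\pm+\mathbf 1_D\,f_3,\qquad f_1=Qe^{\mp x}-\sgn(\im x)\,\mathbf 1_S\,f_2 .
\]
We mark boundary values by the superscripts up, down, $L$ (left) and $R$ (right). The Plemelj formula and the definitions give
\begin{equation}\label{glue}
f_2^{\up}=f_1^{\dn},\quad f_2^{\dn}=-f_1^{\up}\ \text{ on }\Delta_1,\qquad
f_2^R=f_3^L,\quad f_2^L=f_3^R\ \text{ on }\Delta_2 .
\end{equation}
Start from a square root $\sigma_1$ of $v_1'$ analytic off $\Delta_1$, and continue it by the rules \eqref{glue} to square roots $\sigma_j$ of $v_j'$. A square root of $1/x'$ changes sign around the four critical points and nowhere else. It follows that the only other discontinuity is $\sigma_3^R=-\sigma_3^L$ on $(-is_*,is_*)$. Here $\sigma_1$ is odd and $\sigma_2,\sigma_3$ are even. Define an odd function $\psi$ on the $v$-sphere by
\[
f_j(x)=c_0\,\sigma_j(x)\,e^{G(v_j(x))}\,\psi(v_j(x)),\qquad j=1,2,3,
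\]
with a constant $c_0$. It has no jump over $\Delta_1$ or $\Delta_2$. It has a simple pole at $0$, is bounded away from $0$, and is $O(1/v)$ at infinity. Choose $c_0$ so that the residue at $0$ is $1$.

Letting $x\to\infty$ for $j=1$ gives $|c_0|=e^{-n}(n/\alpha)^{n+1/2}$. For $j=2$ it gives $I=2\pi\,2^ke^{-k}(k/\beta)^{k+1/2}|c_0\psi(1)|$. By Stirling's formula,
\begin{equation}\label{reduce}
\begin{split}
\log\frac{F_{k+1,n+2}}{F_{k,n}}={}&-\big(n+\tfrac12\big)\log\alpha-\big(k+\tfrac12\big)\log\beta\\
&+\log|\psi(1)|-\frac1{12n}-\frac1{12k}+O(k^{-3}).
\end{split}
\end{equation}

The remaining jumps of the vector $\Psi=(\sigma_j\psi(v_j))_j$, taken with the $\sigma_j$ continued across the contour, have the form $W(x)\Psi$. In the closed first quadrant, the nonzero entries of $W$ are as follows; the other quadrants are symmetric.
\[
\begin{array}{l|l}
(x_*,\infty)&|W_{21}|=|e^{-\phi_1}|\\
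\partial S&|W_{12}|=|e^{\phi_1}|\\
\partial D&|W_{23}|=|e^{-\phi_2}|,\ \text{ and }|W_{13}|=|e^{\phi_1-\phi_2}|\text{ inside }S\\
(0,is_*)&|W_{32}|=|e^{\phi_2}|\\
(0,i\eta H)&\text{also }|W_{12}|=|2\sinh(x)\,e^{\phi_1}|
\end{array}
\]
We need the sign of the last jump. On that segment $v_2/v_1<0$. Also $\sigma_2/\sigma_1<0$, since this quotient is real and tends to $-1$ at the origin. Thus, for $x=is$,
\begin{equation}\label{origin}
\psi(v_1)^R-\psi(v_1)^L=2i(-1)^n\sin s\;e^{\re\phi_1}\,|v_2'/v_1'|^{1/2}\,\psi(v_2).
\end{equation}

We now remove the jumps inside the discs. Let $(g_1,g_2)=(f_1,f_2)$ in the disc around $x_*$, and $(g_1,g_2)=(f_2,\sgn(\re x)f_3)$ in the disc around $is_*$. The other two discs are symmetric. Near the critical point write $G=G_0(x)-\frac23\xi^3$, where $G_0$ is the mean of $G$ over the two merging branches. Take $\xi>0$ on the branch of $g_1$ over $(x_*,\infty)$, respectively $(0,is_*)$. By Lemma \ref{phases}(2), $\xi^2$ is a nearly linear conformal coordinate on the disc. On its boundary $|\xi|^3\asymp k$, respectively $|\xi|^3\asymp\mu$.

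Let $\omega=e^{2\pi i/3}$. Put $y_2=-\omega^2\Ai(\omega^2\xi^2)$ for $\im\xi^2>0$ and $y_2=\omega\Ai(\omega\xi^2)$ for $\im\xi^2<0$. Put $y_1=\Ai(\xi^2)-\sgn(\im\xi^2)\,y_2$ on the side of $\partial S$ or $\partial D$ containing the cut, and $y_1=\Ai(\xi^2)$ on the other side. The pair $(y_1,y_2)$ has the same jumps as $(g_1,g_2)$ and has constant nonzero Wronskian. Hence $g_j=Ay_j+By_j'$ with $A,B$ analytic in the disc. The expansions of $\Ai$ and $\Ai'$ \cite[\S9.7]{DLMF} show that, over the boundary circle,
\begin{equation}\label{airy}
\psi=\sqrt{\frac{d\xi}{dv}}\left[\tilde A(x)\Big(1-\frac5{48\xi^3}+O(\xi^{-6})\Big)+\xi\tilde B(x)\Big(1+\frac7{48\xi^3}+O(\xi^{-6})\Big)\right],
\end{equation}
with $\tilde A,\tilde B$ analytic in the disc. Around the critical point, we redefine $\psi$ over the disc as the analytic function $\sqrt{d\xi/dv}\,(\tilde A+\xi\tilde B)$. The jumps in the disc are thereby replaced by a jump on its boundary, with $W=O(|\xi|^{-3})$ acting on the inner boundary values.

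Let $\Sigma$ be the resulting contour in the $v$-plane, with the four loops oriented clockwise. The jump condition reads $\psi_+-\psi_-=\mathbf W\psi_-$ for an operator $\mathbf W$ on $L^2(\Sigma,|dv|)$. Since $|\sigma_j|^2|dx|=|dv|$ on each branch, $\|\mathbf W\|\le\sup\|W(x)\|$. By Lemma \ref{phases}, this is $O(1/\rho+1/\mu)$. Put
\[
\psi_0=\frac1v,\qquad\chi=\frac1{1-v^2},\qquad h=\psi_0\chi .
\]
At a critical point $e$, expand $\psi_0\sqrt{dv/d\xi}=\sum\hat\psi_j\xi^j$ and $\chi\sqrt{dv/d\xi}=\sum\hat\chi_j\xi^j$, and set
\[
\mathcal E_e=\tfrac1{48}\big(-5\hat\psi_0\hat\chi_2+7\hat\psi_1\hat\chi_1-5\hat\psi_2\hat\chi_0\big).
\]

\begin{lemma}\label{psi1}
We have $\psi(1)=1+\sum_e\mathcal E_e+\frac{(-1)^nP}{2n\rho^2}+O(\epsilon)$.
\end{lemma}

\begin{proof}
Let $J=\psi_+-\psi_-\in L^2(\Sigma)$, and let $\mathcal C$ be the Cauchy transform on $\Sigma$. Cauchy's formula gives $\psi=\psi_0+\mathcal CJ$, so $J=\mathbf W\psi_0+\mathbf W\mathcal C_-J$. The contour $\Sigma$ lies on a real algebraic curve of bounded degree. By David's theorem $\|\mathcal C_-\|=O(1)$, and therefore $\|J\|\le2\|\mathbf W\psi_0\|$. The jump $J$ vanishes rapidly at $\pm1$, and $\psi(-1)=-\psi(1)$. Hence
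\begin{equation}\label{neumann}
\psi(1)-1=-\frac1{2\pi i}\int_\Sigma\chi J\,dv
=-\frac1{2\pi i}\int_\Sigma\chi\,\mathbf W\psi_0\,dv+O\big(\|\mathbf W\psi_0\|\,\|\mathbf W^T\chi\|\big).
\end{equation}

The formula for $x(v)$ shows that $\psi_0$ and $\chi$ are $O(k^C(1+|x|)/(1+|v|))$. So, by Lemma \ref{phases}(3), the entries in the first four rows of the table contribute less than any power of $k$ to the integral and to both norms. Only the loops and the jump \eqref{origin} matter.

On the loops around $\pm v_*$ we have $|v|\asymp v_*$ and $|\chi|\asymp1$. On those around $\pm iw_*$ we have $|v|\asymp\Lambda$ and $|\chi|\asymp\Lambda^{-2}$. Together with Lemma \ref{phases}(1), this gives
\[
\|\mathbf W\psi_0\|^2\lesssim\frac1{k^2v_*}+\frac1{\mu^2\Lambda}+\frac q{H\rho^3},\qquad
\|\mathbf W^T\chi\|^2\lesssim\frac{v_*}{k^2}+\frac1{\mu^2\Lambda^3}+\frac1{qH\Lambda^4\rho^3}.
\]
If $d\le\ell$, then $v_*\asymp1$ and $q\asymp1/\Lambda$, so these bounds are $O(\Lambda\epsilon)$ and $O(\epsilon/\Lambda)$. If $\ell\le d$, they are $O(\ell^{-2}+q^{\pm1}/(k\rho^3))$, with $q\asymp\sqrt{k/\ell}$. In both cases the error in \eqref{neumann} is $O(\epsilon)$.

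By \eqref{airy} and the residue theorem, the loops contribute $\sum_e\mathcal E_e+O(k^{-2}+\mu^{-2}\Lambda^{-2})$ to the main term, and this error is $O(\epsilon)$. The jump \eqref{origin} and its mirror image contribute
\[
\frac{2(-1)^n}\pi\int_0^{\eta H}\sin s\;e^{\re\phi_1(is)}\,\frac{\chi(v_1)\,|v_1'v_2'|^{1/2}}{|v_2|}\,ds .
\]
The last fraction is $\frac{\cos^2\theta}{2H}(1+O(s/H))=\frac P{\pi n}(1+O(s/H))$. Substitute $s=t/\rho$ and use Lemma \ref{phases}(1), the bound $\rho H\gtrsim d$, and $|e^{-a}-e^{-b}|\le|a-b|e^{-\min(a,b)}$. The contribution becomes
\[
\frac{2(-1)^n}\pi\cdot\frac P{\pi n}\cdot\frac{\pi^2}{4\rho^2}\Big(1+O\Big(\frac{\log\rho}\rho+\frac1d\Big)\Big)=\frac{(-1)^nP}{2n\rho^2}+O(\epsilon).\qedhere
\]
\end{proof}

\subsection{A residue computation}
We evaluate $\sum_e\mathcal E_e$ by trading the zeros of $dx$ for those of $dz$. The idea comes from the $x$--$y$ symmetry of Eynard and Orantin \cite{EO}.

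\begin{lemma}\label{residues}
We have $\sum_e\mathcal E_e=\frac1{12n}+\frac1{12k}+\frac R{24nm}$.
\end{lemma}

\begin{proof}
Let $\Omega(f,g)=\frac1{fg}\big(\frac{f'g'}{fg}-(\log fg)''\big)$. Suppose $f=at(1+a_1t+a_2t^2+\cdots)$ and $g=b(1+b_1t+b_2t^2+\cdots)$, and put $Z=2a_1^2+a_1b_1-3a_2-b_2$. Multiplying out the series gives
\begin{equation}\label{Omega}
\Omega(f,g)=\frac1{ab}\Big(\frac1{t^3}-\frac{a_1}{t^2}+\frac Zt\Big)+O(1).
\end{equation}
First take $f=x'$, $g=z'$ and $t=v-e$. The coordinate $\xi$ is determined by two conditions: $x$ is even in $\xi$, and the odd part of $\int z\,dx$ is $-\frac23\xi^3$. They give
\[
t=\lambda\xi-\frac{a_1}3\lambda^2\xi^2+\Big(\frac{2a_1^2}9-\frac{a_2}5+\frac{a_1b_1-b_2}{15}\Big)\lambda^3\xi^3+\cdots,\qquad\lambda^3=-\frac2{ab}.
\]
Substituting this in the definition of $\mathcal E_e$, we obtain
\[
24\,\mathcal E_e=\frac1{ab}\Big(\frac52h''-12\psi_0'\chi'-a_1h'+Zh\Big)(e).
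\]
Since $2h''-12\psi_0'\chi'=\frac{4(1+3v^2)}{v^3(1-v^2)^3}$, formula \eqref{Omega} shows that $24\,\mathcal E_e=\Res_e\varpi$, where
\[
\varpi=\Big(h\,\Omega(x',z')+\frac{4(1+3v^2)}{v^3(1-v^2)^3}\,w\Big)dv,\qquad
w=\frac1{x'z'}=\frac{V(1-V)^2(1+q^2V)}{n(1+\delta V)(q^2V^2+(3+q^2)V-1)}
\]
and $V=v^2$. The rational form $\varpi$ is regular at infinity. Its other poles are $0$, $\pm1$, $\pm i/q$ and $\pm i\Lambda$. The first five are simple. The residues are $-2/n$ at $0$, $-1/k$ at each of $\pm1$, and $-hw'=-P/n$ at each of $\pm i/q$.

Let $T$ be the sum of the residues at $\pm i\Lambda$. Write $\Omega_V$ for $\Omega$ with derivatives taken in $V$. Then
\[
T=\Res_{V=-1/\delta}\Big(\frac{4\,\Omega_V(z',x')}{1-V}+\frac2{V(1-V)}\frac{dw}{dV}+\frac{4(1+3V)}{V^2(1-V)^3}\,w\Big)dV .
\]
Apply \eqref{Omega} with $f=z'$, $g=x'$ and $t=V+1/\delta$. Note that $x'$ is proportional to $-\frac1V+(1+q^2)\frac{1+V}{(1-V)^2}$. With $u=1+\delta$, the coefficients are
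\begin{gather*}
\frac1{ab}=-\frac{u^2}{nm\delta^3},\qquad a_1=\delta P,\qquad a_2=a_1^2,\qquad
b_1=\frac\delta m\Big((5+\delta)P-\frac{6+3\delta+\delta^2}u\Big),\\
b_2=\frac{\delta^2}{mu}\Big((8+3\delta+\delta^2)P-\frac{9+6\delta+4\delta^2+\delta^3}u\Big).
\end{gather*}
Hence
\[
-nmT=\frac{4(1-3\delta+\delta^2)}u+2\delta+4-4P-4uP^2+\frac{4u}{\delta^2}(a_1b_1-b_2)=R-2mP,
\]
where the last step uses $m=2uP-3-\delta$. The residue theorem now gives $24\sum_e\mathcal E_e=\frac2n+\frac2k+\frac{2P}n-T=\frac2n+\frac2k+\frac R{nm}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
The quantity $R$ is bounded and $nm\gtrsim\ell$. So Lemmas \ref{psi1} and \ref{residues} give $\psi(1)=1+O(1/\ell)$, and $\log|\psi(1)|=\re\psi(1)-1+O(\ell^{-2})$. Insert both lemmas in \eqref{reduce}.
\end{proof}

\section{Conclusions}\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mathcal D(k,n)=\log F_{k,n}-\Phi(k,n)+\frac{(-1)^n}{4\rho}$. We must show that
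\begin{equation}\label{goal}
\mathcal D(k,n)=\log\kappa_\ell+O(\log\log k/\log^2k).
\end{equation}

\emph{Suppose $d\le k^{1/6}$.} Integrating \eqref{dPhi} from $\theta$ to $\pi/2$ gives $\Phi(k,n)=O(d^2/\Lambda)$. Together with Theorem \ref{bezout}, this shows $\mathcal D(k,n)=O(k^{-1/12})$. Since $\log\kappa_\ell=O(1/\ell)$, we get \eqref{goal}.

\emph{Suppose $d,\ell\ge k^{1/6}$.} For $0\le s\le1$, let $\theta_s$ solve $\delta(\theta_s)=d/(n+2s)$, and let $\delta_s,m_s$ be the values of $\delta,m$ there. By \eqref{dPhi}, the difference $\Phi(k+1,n+2)-\Phi(k,n)$ equals
\[
-\big(n+\tfrac12\big)\log\alpha-\big(k+\tfrac12\big)\log\beta
+\int_0^1\Big(\frac{((3-4s)\delta_s-1)^2}{16(1+\delta_s)}+\partial\Phi_1(\theta_s)\Big)\frac{2\,ds}{(n+2s)m_s}.
\]
We have $\log(\theta_s/\theta)=O(1/\ell)$, and $\theta^2/m$ and $\partial\Phi_1$ are smooth on $[0,\pi/2]$. So replacing $\theta_s$ by $\theta$ and $n+2s$ by $n$ costs $O(\ell^{-2})$. The integral then becomes
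\[
\frac2{nm}\Big(\frac{7\delta^2-6\delta+3}{48(1+\delta)}+\partial\Phi_1\Big)=\frac R{24nm}.
\]
In the same step $\rho$ increases by $\pi\Lambda/n+O(1/k)=2P/n+O(1/k)$, and this increment is $\asymp\Lambda/k$. Theorem \ref{ratio} therefore gives
\[
\mathcal D(k+1,n+2)-\mathcal D(k,n)=O\Big(\frac1{\ell^{3/2}}+\frac1{dk}+\frac{\Lambda\log\rho}{k\rho^3}+\frac1{k\rho^2}\Big).
\]
We sum this over the pairs $(k',2k'-d)$ with $k\le k'<d^6$, all of which satisfy the hypothesis of Section \ref{sec:middle}. The first two terms sum to $O(\ell^{-1/2}+d^{-1}\log d)$. The third sums to $O(\int_{\log k}^\infty t^{-3}\log t\,dt)$. For the fourth, note that $\rho\ge\log k+\sqrt{k'/k}$ at the pair indexed by $k'$, and split the sum at $k'=k\log^2k$. The total is $O(\log\log k/\log^2k)$. The endpoint $k'=d^6$ belongs to the first case, so \eqref{goal} follows.

\emph{Suppose $1\le\ell<k^{1/6}$.} By Theorem \ref{orth} and Lemma \ref{smalltheta},
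\begin{equation}\label{compare}
\frac{F_{k,n}}{\kappa_\ell\,e^{\Phi(k,n)}}=\frac{L_{n,n}}{K\,n^{1/24}\,2^{-n/2}(\pi/2)^{\binom n2}}\big(1+O(n^{-1/6})\big).
\end{equation}
The same equation holds with $k$ replaced by $n-\lceil n^{1/6}\rceil$, and that pair belongs to the second case. The values of $\rho$ for the two pairs differ by $O(n^{-5/6})$. This proves \eqref{goal}.
\end{proof}

\subsection{The threshold for the B\'ezout bound}

\begin{proof}[Proof of Corollary \ref{threshold}]
Passing to subsequences, we may assume that $d=o(k)$ or that $d/k$ is bounded below. In the first case $\theta\to\pi/2$, so $\Phi_1\to0$ and $\kappa_\ell\to1$. Since $\delta(t)\sim(\pi/2-t)^2$, formula \eqref{dPhi} gives
\[
\Phi_0=-\frac{d^{5/2}}{2\pi\sqrt n}\Big(\int_0^1(1-y^2)^2dy+o(1)+O(1/d)\Big).
\]
Thus $\log F_{k,n}=-\big(\frac4{15\pi}+o(1)\big)d^{5/2}n^{-1/2}+o(1)$, and $n\sim2k$ gives the stated limit. In the second case, if $n>k$, then \eqref{dPhi} shows that $-\Phi_0/k^2$ is bounded below by a positive constant, while $\Phi_1=O(\log k)$. Hence $F_{k,n}\to0$. For $n=k$ the same conclusion follows from Corollary \ref{On} below.
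\end{proof}

\subsection{The orthogonal group}
Equation \eqref{compare} and Theorem \ref{main} also give the following.

\begin{corollary}\label{On}
As $n\to\infty$,
\[
\deg\mathrm O(n)=2^{7/24}e^{-\zeta'(-1)/2}\,n^{1/24}\,2^{n/2}\Big(\frac\pi2\Big)^{\binom n2}
\Big(1-\frac{(-1)^n}{4\log n}+O\Big(\frac{\log\log n}{\log^2n}\Big)\Big).
\]
\end{corollary}

This allows an independent check of the constants. The $n\times n$ Hankel determinant of the weight $e^{-|x|}$ on $\mathbb R$ equals $2^nL_{n,n}L_{n+1,n+1}\prod_{j<n}j!^2$. By Corollary \ref{On}, its logarithm is
\[
n^2\log n+\big(\log\tfrac\pi2-\tfrac32\big)n^2+n\log2\pi-\tfrac1{12}\log n+\zeta'(-1)+\tfrac1{12}\log2+o(1).
\]
This agrees with the expansion in \cite{CKM}, whose constant term was obtained from gap probabilities of the sine process and is not used in our proof.

\begin{thebibliography}{BBBKR}

\bibitem[BB]{BB} P. Bleher and T. Bothner, \emph{Exact solution of the six-vertex model with domain wall boundary conditions: critical line between disordered and antiferroelectric phases}, Random Matrices Theory Appl. \textbf{1} (2012).

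\bibitem[BBBKR]{BBBKR} M. Brandt, J. Bruce, T. Brysiewicz, R. Krone and E. Robeva, \emph{The degree of $\mathrm{SO}(n,\mathbb C)$}, in Combinatorial Algebraic Geometry, Fields Inst. Commun. \textbf{80}, Springer, 2017; arXiv:1701.03200.

\bibitem[BG]{BG} T. Brysiewicz and F. Gesmundo, \emph{The degree of Stiefel manifolds}, Enumer. Comb. Appl. \textbf{1}:3 (2021), Article S2R20; arXiv:1909.10085.

\bibitem[CKM]{CKM} T. Claeys, I. Krasovsky and O. Minakov, \emph{Weak and strong confinement in the Freud random matrix ensemble and gap probabilities}, arXiv:2209.07253.

\bibitem[Dav]{Dav} G. David, \emph{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 157--189.

\bibitem[DKMVZ]{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, \emph{Strong asymptotics of orthogonal polynomials with respect to exponential weights}, Comm. Pure Appl. Math. \textbf{52} (1999), 1491--1552.

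\bibitem[DZ]{DZ} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. \textbf{137} (1993), 295--368.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, dlmf.nist.gov.

\bibitem[EO]{EO} B. Eynard and N. Orantin, \emph{Topological expansion of mixed correlations in the Hermitian 2-matrix model and $x$--$y$ symmetry of the $F_g$ algebraic invariants}, J. Phys. A \textbf{41} (2008), 015203.

\bibitem[KM]{KM} T. Kriecherbauer and K. T.-R. McLaughlin, \emph{Strong asymptotics of polynomials orthogonal with respect to Freud weights}, Int. Math. Res. Not. (1999), no. 6, 299--333.

\bibitem[KuM]{KuM} A. B. J. Kuijlaars and L. D. Molag, \emph{The local universality of Muttalib--Borodin biorthogonal ensembles with parameter $\theta=\frac12$}, arXiv:1810.00741.

\bibitem[VGK]{VGK} W. Van Assche, J. S. Geronimo and A. B. J. Kuijlaars, \emph{Riemann--Hilbert problems for multiple orthogonal polynomials}, in Special Functions 2000: Current Perspective and Future Directions, Kluwer, 2001, 23--59.

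\end{thebibliography}

\end{document}
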